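\documentclass[12pt]{article}
\usepackage{amsfonts, amssymb, amsmath}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\HH}{H_{at}^{1,\infty}(\mu)}
\newcommand{\RBMO}{{\rm RBMO}(\mu)}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dx}{\,d\mu(x)}
\newcommand{\dy}{\,d\mu(y)}
\newcommand{\dz}{\,d\mu(z)}
\newcommand{\qed}{\hfill$\Box$\medskip}

\begin{document}

\title{A short proof of the boundedness of Calder\'on-Zygmund operators on non-homogeneous spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be a geometrically doubling metric space carrying an upper doubling measure. Bui and Duong proved that an $L^2$ bounded Calder\'on-Zygmund operator on $X$ maps $L^\infty$ into the regularized BMO space and the atomic Hardy space into $L^1$, is of weak type $(1,1)$, and is bounded on $L^p$ for $1<p<\infty$. We give a short, self-contained proof of all four assertions. The main step is a Calder\'on-Zygmund decomposition given by one explicit formula, in which every point of the exceptional set spreads its mass evenly over a doubling ball of its own. The good part need not be bounded, but its $L^2$ norm is estimated by expanding a square. The proof also shows that geometric doubling can be weakened to separability.
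\end{abstract}

\tableofcontents

\section{Introduction}

A basic principle of Calder\'on-Zygmund theory is that a singular integral which is bounded on $L^2$ is bounded on every $L^p$, $1<p<\infty$, and satisfies substitute estimates at $p=1$ and $p=\infty$. The classical proofs, for which see \cite{St}, rely on the doubling condition
$$
\mu(B(x,2r))\le C\mu(B(x,r)).
$$

Nazarov, Treil and Volberg \cite{NTV} obtained the weak type $(1,1)$ and $L^p$ estimates assuming only that $\mu(B(x,r))\le Cr^n$. For such measures on Euclidean space, Tolsa \cite{T1} found the appropriate endpoint spaces, namely the regularized BMO space RBMO and its atomic predual. He also gave a second proof of the weak type estimate \cite{T2}. Hyt\"onen \cite{Hy} then introduced upper doubling measures, which include both the doubling and the power bounded ones, and defined RBMO for them.

The aim of this article is to give a short proof of the boundedness theorem of Bui and Duong \cite[Theorems 6.5, 7.1 and 7.3]{BD} in Hyt\"onen's setting.

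\medskip
\noindent{\bf Main Theorem.} {\it Let $X$ be a separable metric space, let $\mu$ be an upper doubling measure on $X$, and let $T$ be a Calder\'on-Zygmund operator which is bounded on $L^2(\mu)$. Then:
\begin{enumerate}[(i)]
\item $T$ is bounded from $L^\infty(\mu)$ into $\RBMO$, see Theorem \ref{thmRBMO};
\item $T$ is of weak type $(1,1)$, see Theorem \ref{thmweak};
\item $T$ is bounded on $L^p(\mu)$ for $1<p<\infty$, see Corollary \ref{corLp};
\item $T$ is bounded from $\HH$ into $L^1(\mu)$, see Theorem \ref{thmHardy}.
\end{enumerate}}

In \cite{BD} the space is assumed to be geometrically doubling, which implies separability. Here $\mu$ may have atoms and may be finite or infinite. The other results of \cite{BD}, on duality, abstract interpolation, maximal truncations and commutators, are neither used nor reproved.

The main difficulty lies in (ii) and (iii), to which we know three earlier routes.
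\begin{enumerate}[(a)]
\item The method of \cite{NTV} was carried over to non-atomic upper doubling measures in \cite{HLYY}. It replaces $f$ by a sum of point masses and builds, by induction, disjoint sets of prescribed measure around them. A sum of truncated singular integrals is then controlled by a Cotlar inequality and the $L^2$ maximal theorem, and a limiting argument returns to $f$.
\item The method of \cite{T1,T2,BD} constructs a decomposition with a bounded good part. It uses differentiation along small doubling balls, a covering with controlled overlap, an inductive construction of correcting functions, and weak-$*$ compactness. In \cite{BD}, (iii) is also derived from (i) through a sharp maximal function and a good-$\lambda$ inequality.
\item Conde-Alonso and Parcet \cite{CP} use a martingale filtration built from the David-Mattila lattice.
\end{enumerate}

Our proof needs none of these constructions. Given $f$ and a height $t$, we take an open set $\Omega$ off which $f$ and its maximal function are at most $t$. To \emph{each point} $y\in\Omega$ we attach a doubling ball $R_y$ centered at $y$ which reaches the complement of $\Omega$, and we set
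$$
g=f\chi_{X\setminus\Omega}+\int_\Omega f(y)\,\frac{\chi_{R_y}}{\mu(R_y)}\dy .
$$
The balls may overlap arbitrarily. Nevertheless, $\|g\|_2^2\le Ct\|f\|_1$ follows in a few lines from the symmetry of a double integral. The bad part $f-g$ is handled by (i) for the transpose of $T$, and so is (iv). In turn, (i) is checked directly from the definition of RBMO. Beyond basic measure theory, we quote only the $5r$-covering lemma and the Marcinkiewicz interpolation theorem.

Several ingredients are known. The proof of (i) adapts the classical argument of Peetre, Spanne and Stein; compare \cite{T1}. Lemma \ref{lemdoubling} is a form of the standard lemma on large doubling balls \cite{NTV,T2,Hy}. Corollary \ref{corkey} is in substance the Key Lemma of the arXiv version of \cite{NTV}, which was inspired by work of David and Mattila. Tolsa's construction already uses the fact that the smaller balls meeting a given one carry little mass. Good parts controlled in $L^2$ rather than $L^\infty$ occur in \cite{DM} and, for non-doubling dyadic decompositions, in \cite{LMP,CP}. Symmetrizing a square is the old device of Kolmogorov, Seliverstov and Plessner. Finally, (iv) was obtained independently of \cite{BD} in \cite{HYY}, by way of the duality theorem. Our contribution is the pointwise decomposition above, which we have not found in the literature, and the resulting short route to the whole theorem.

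\section{Non-homogeneous spaces, doubling balls and singular integrals}

\subsection{Non-homogeneous spaces and doubling balls}

Throughout, $(X,d)$ is a separable metric space. A ball $B=B(x_B,r_B)$ is open and comes with a specified center and radius, and $aB=B(x_B,ar_B)$.

\medskip
{\bf Upper doubling measures.} We assume that $\mu$ is a non-zero Borel measure on $X$ and that there is a function $\lambda:X\times(0,\infty)\to(0,\infty)$, non-decreasing in the second variable, with
$$
\mu(B(x,r))\le\lambda(x,r),\qquad \lambda(x,2r)\le C_\lambda\lambda(x,r).
$$
Since $\mu$ is finite on balls, it is $\sigma$-finite and outer regular. We write $\|\cdot\|_p$ for the norm of $L^p(\mu)$, $m_Bu$ for the mean of $u$ over $B$, and $L^\infty_0$ for the bounded Borel functions with bounded support. For balls $B\subset Q$ put
$$
K_{B,Q}=1+\int_{r_B\le d(x_B,z)\le r_Q}\frac{d\mu(z)}{\lambda(x_B,d(x_B,z))}.
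$$

We quote the covering lemma from \cite[Theorem 1.2]{He}.

\begin{lem}\label{lemcover}
From any family of balls with bounded radii one can select pairwise disjoint balls $B_i$ such that the balls $5B_i$ cover the union of the family.
\end{lem}

By separability, the selected family is countable.

\begin{lem}\label{lemdoubling}
Given a ball $B$, let $k$ be the first integer $j\ge0$ at which $(2C_\lambda)^{-j}\mu(2^jB)$ is largest, and set $B^*=2^kB$. Then, with $\beta=(2C_\lambda)^4$,
$$
0<\mu(16B^*)\le\beta\mu(B^*)\qquad\text{and}\qquad K_{B,B^*}\le 1+4C_\lambda .
$$
\end{lem}
\emph{Proof:} The $j$-th term of the sequence is at most $2^{-j}\lambda(x_B,r_B)$, and it is positive for large $j$. So there is a positive maximum, and
$$
\mu(2^jB)\le(2C_\lambda)^{j-k}\mu(B^*)\qquad\text{for all } j\ge0 .
$$
The choice $j=k+4$ gives the first claim. For $j\le k$ we have $\mu(B^*)\le C_\lambda^{k-j}\lambda(x_B,2^jr_B)$, and therefore
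$$
K_{B,B^*}-1\le\sum_{j=0}^k\frac{\mu(2^{j+1}B)}{\lambda(x_B,2^jr_B)}\le 2C_\lambda\sum_{j=0}^k2^{j-k}\le4C_\lambda .
$$
\qed

\subsection{Calder\'on-Zygmund operators}

A Calder\'on-Zygmund kernel is a Borel function $K(x,y)$, $x\ne y$, such that for some constants $C_K>0$, $0<\delta\le1$ and $0<c\le1/2$,
\begin{equation}\label{size}
|K(x,y)|+|K(y,x)|\le\frac{C_K}{\lambda(x,d(x,y))}
\end{equation}
and, whenever $d(x,x')\le c\,d(x,y)$,
\begin{equation}\label{smooth}
|K(x,y)-K(x',y)|+|K(y,x)-K(y,x')|\le\frac{C_K\,d(x,x')^\delta}{d(x,y)^\delta\lambda(x,d(x,y))}.
\end{equation}
From now on $T$ is a bounded linear operator on $L^2(\mu)$ such that
$$
Th(x)=\int_XK(x,z)h(z)\dz\qquad\text{for } h\in L_0^\infty \text{ and a.e. } x\notin\supp h .
$$
The letter $C$ stands for constants depending only on $C_\lambda$, $C_K$, $\delta$, $c$, the $L^2$ norm of $T$, and the parameter $\rho$ introduced below. The constants $C_a$ may also depend on $a$.

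By (\ref{size}), for $a\ge1$,
\begin{equation}\label{annulus}
\int_{r\le d(x,z)<ar}|K(x,z)|\dz\le C_K\frac{\lambda(x,ar)}{\lambda(x,r)}\le C_a .
\end{equation}
Summing (\ref{smooth}) in the same way over the annuli $2^js\le d(x,z)<2^{j+1}s$, $j\ge0$, gives
\begin{equation}\label{tail}
\int_{d(x,z)\ge s}|K(x,z)-K(x',z)|\dz\le C\Big(\frac{d(x,x')}{s}\Big)^\delta\qquad\text{if } d(x,x')\le cs .
\end{equation}
By (\ref{annulus}), the truncation
$$
T_rh(x)=\int_{d(x,z)\ge r}K(x,z)h(z)\dz,\qquad h\in L_0^\infty,\ r>0,
$$
is defined at every point $x$.

The transpose $T^t$, given by $\int f\,T^th\,d\mu=\int h\,Tf\,d\mu$, satisfies the same hypotheses with kernel $K(y,x)$. Indeed, if $h\in L_0^\infty$ and $2B\cap\supp h=\emptyset$, then testing against bounded $f$ supported in $B$ and using Fubini's theorem gives $T^th(y)=\int K(x,y)h(x)\dx$ a.e.\ on $B$. Countably many such balls cover $X\setminus\supp h$.

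\begin{lem}\label{lemkernel}
Let $a\ge2$, let $B$ be a ball, let $x\in B$, and let $E$ be a Borel set with $B(x,r_B/a)\subset E\subset aB$. Then for $h\in L_0^\infty$,
$$
\Big|\int_{X\setminus E}K(x,z)h(z)\dz-T_{r_B}h(x_B)\Big|\le C_a\|h\|_\infty .
$$
\end{lem}
\emph{Proof:} Put $A=\max\{a,1/c\}$. The parts of the two integrals over $X\setminus AB$ differ by at most $C\|h\|_\infty$, by (\ref{tail}) centered at $x_B$. What remains of the first integral lies in the annulus $r_B/a\le d(x,z)<(A+1)r_B$. What remains of the second lies in $AB\setminus B$. Apply (\ref{annulus}) to each.
\qed

\section{The RBMO space}

\subsection{Definition of RBMO$(\mu)$}

We use the definition of \cite{Hy,BD}. The parameter $\rho>1$ is arbitrary.

\begin{defn}
A function $u$, integrable on balls, belongs to $\RBMO$ if there are numbers $u_B$, one for each ball, and a constant $A$ such that
\begin{equation}\label{rbmo1}
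\int_B|u-u_B|\,d\mu\le A\mu(\rho B)\qquad\text{for all balls } B,
\end{equation}
\begin{equation}\label{rbmo2}
|u_B-u_Q|\le AK_{B,Q}\qquad\text{for all balls } B\subset Q .
\end{equation}
The infimum of such $A$ is $\|u\|_{\RBMO}$.
\end{defn}

\subsection{The boundedness from $L^\infty$ into RBMO}

\begin{thm}\label{thmRBMO}
For $h\in L_0^\infty$, the function $u=Th$ satisfies (\ref{rbmo1}) and (\ref{rbmo2}) with
$$
u_B=T_{r_B}h(x_B)\qquad\text{and}\qquad A=C\|h\|_\infty .
$$
The usual extension of $T$ to $L^\infty(\mu)$, defined modulo constants, is bounded from $L^\infty(\mu)$ into $\RBMO$.
\end{thm}
\emph{Proof:} Let $h\in L_0^\infty$ and $|h|\le1$. If $x\in B$, then $B(x,(\rho-1)r_B)\subset\rho B$. So Lemma \ref{lemkernel} with $E=\rho B$ gives
$$
|u-u_B|\le|T(h\chi_{\rho B})|+C\qquad\text{a.e. on } B .
$$
Now (\ref{rbmo1}) follows from
$$
\int_B|T(h\chi_{\rho B})|\,d\mu\le\mu(B)^{1/2}\|T(h\chi_{\rho B})\|_2\le C\mu(\rho B).
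$$

Next let $B\subset Q$. Lemma \ref{lemkernel}, applied to the ball $Q$ with $x=x_B$ and $E=B(x_B,r_Q)$, gives $|T_{r_Q}h(x_B)-u_Q|\le C$. It remains to estimate $|T_{r_B}h(x_B)-T_{r_Q}h(x_B)|$. If $r_B\le r_Q$, this is at most $C_KK_{B,Q}$ by (\ref{size}). If $r_B>r_Q$, it is at most $C$ by (\ref{annulus}), since $B\subset Q\subset B(x_B,2r_Q)$. This proves (\ref{rbmo2}).

For a general $h\in L^\infty(\mu)$, fix $o\in X$ and put $h_n=h\chi_{B(o,n)}$ and $c_n=T_1h_n(o)$. By (\ref{tail}), the functions $Th_n-c_n$ converge in $L^1$ of every ball, and the numbers $T_{r_B}h_n(x_B)-c_n$ converge for every $B$. The limit function is the usual definition of $Th$. When $h\in L^2(\mu)$, it differs from the original $Th$ by a constant. Both (\ref{rbmo1}) and (\ref{rbmo2}) are unaffected by subtracting $c_n$, and they pass to the limit.
\qed

\begin{cor}\label{corkey}
For every ball $B$ and every $h\in L_0^\infty$,
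$$
|T_{r_B}h(x_B)-m_{B^*}(Th)|\le C\|h\|_\infty .
$$
\end{cor}
\emph{Proof:} Take $\rho=2$ and $u=Th$. By Theorem \ref{thmRBMO},
$$
|u_B-u_{B^*}|+|u_{B^*}-m_{B^*}u|\le C\|h\|_\infty\Big(K_{B,B^*}+\frac{\mu(2B^*)}{\mu(B^*)}\Big),
$$
and Lemma \ref{lemdoubling} bounds the last factor.
\qed

\section{Calder\'on-Zygmund decomposition}

\subsection{A decomposition by pointwise averaging}

Fix a non-zero $f\in L^1(\mu)\cap L^2(\mu)$ and $t>0$.

\begin{lem}\label{lemOmega}
There is an open set $\Omega$ with $\mu(\Omega)\le3\|f\|_1/t$ such that $|f|\le t$ on $X\setminus\Omega$ and
\begin{equation}\label{stop}
\int_B|f|\,d\mu\le t\mu(5B)\qquad\text{for every ball } B\not\subset\Omega .
\end{equation}
\end{lem}
\emph{Proof:} By outer regularity, $\{|f|>t\}$ lies in an open set $U$ with $\mu(U)\le2\|f\|_1/t$. Let $V$ be the union of all balls with $\int_B|f|\,d\mu>t\mu(5B)$. By Lemma \ref{lemcover}, the union of those of radius at most $n$ has measure at most $\sum_i\mu(5B_i)\le\|f\|_1/t$. Letting $n\to\infty$, we get $\mu(V)\le\|f\|_1/t$. Take $\Omega=U\cup V$.
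\qed

Suppose that $\Omega\ne X$. For $y\in\Omega$ define
$$
r(y)=d(y,X\setminus\Omega),\qquad B_y=B(y,r(y))\subset\Omega,\qquad R_y=B_y^* .
$$
The function $r$ is positive and continuous on $\Omega$, so each $y\mapsto\mu(2^jB_y)$ is lower semicontinuous. Hence the radius and the measure of $R_y$ are Borel functions of $y$, and $\chi_{R_y}(x)$ is jointly measurable in $(x,y)$.

\begin{thm}\label{thmCZ}
The function
$$
g(x)=f(x)\chi_{X\setminus\Omega}(x)+\int_\Omega f(y)\,\frac{\chi_{R_y}(x)}{\mu(R_y)}\dy
$$
is defined a.e.\ and satisfies
\begin{equation}\label{good}
\|g\|_2^2\le Ct\|f\|_1 .
\end{equation}
The function $b=f-g$ satisfies
\begin{equation}\label{bad}
\int_Xbu\,d\mu=\int_\Omega f(y)\big(u(y)-m_{R_y}u\big)\dy\qquad\text{for all } u\in L^2(\mu).
\end{equation}
\end{thm}
\emph{Proof:} Clearly $\|f\chi_{X\setminus\Omega}\|_2^2\le t\|f\|_1$. Let $G$ be the second term of $g$ with $|f|$ in place of $f$. Then
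$$
\|G\|_2^2=\int_\Omega\int_\Omega|f(y)|\,|f(z)|\,\frac{\mu(R_y\cap R_z)}{\mu(R_y)\mu(R_z)}\dz\dy .
$$
By symmetry, this is at most twice the integral over the pairs with $r_{R_z}\le r_{R_y}$. For such a pair, the fraction is at most $1/\mu(R_y)$, and it vanishes unless $z\in2R_y$. Thus
$$
\|G\|_2^2\le2\int_\Omega|f(y)|\Big(\frac1{\mu(R_y)}\int_{2R_y}|f|\,d\mu\Big)\dy .
$$
The radius of $2R_y$ exceeds $r(y)$, so $2R_y\not\subset\Omega$. By (\ref{stop}) and Lemma \ref{lemdoubling}, the expression in parentheses is at most $t\mu(10R_y)/\mu(R_y)\le\beta t$. Hence $\|G\|_2^2\le2\beta t\|f\|_1$, which proves (\ref{good}). Identity (\ref{bad}) is Fubini's theorem, which applies because $G|u|$ is integrable.
\qed

\subsection{The weak type $(1,1)$ estimate}

\begin{thm}\label{thmweak}
For all $f\in L^1(\mu)\cap L^2(\mu)$ and $t>0$,
$$
\mu\{|Tf|>2t\}\le\frac Ct\|f\|_1 .
$$
Hence $T$ extends to a bounded operator from $L^1(\mu)$ into $L^{1,\infty}(\mu)$.
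\end{thm}
\emph{Proof:} Let $f\neq0$ and take $\Omega$ from Lemma \ref{lemOmega}. If $\Omega=X$, the bound on $\mu(\Omega)$ already gives the result. Otherwise write $f=g+b$ as in Theorem \ref{thmCZ}.

Let $h\in L_0^\infty$ vanish on $\Omega$, with $|h|\le1$, and put $u=T^th$. For a.e.\ $y\in\Omega$ we have $u(y)=(T^t)_{r(y)}h(y)$, because $h$ vanishes on $B_y$. Corollary \ref{corkey} for $T^t$ therefore gives $|u(y)-m_{R_y}u|\le C$. By (\ref{bad}),
$$
\Big|\int_Xh\,Tb\,d\mu\Big|=\Big|\int_Xbu\,d\mu\Big|\le C\|f\|_1 .
$$
Taking the supremum over $h$ yields $\int_{X\setminus\Omega}|Tb|\,d\mu\le C\|f\|_1$. Together with (\ref{good}), this gives
$$
\mu\{|Tf|>2t\}\le\mu(\Omega)+\frac1t\int_{X\setminus\Omega}|Tb|\,d\mu+\frac{\|Tg\|_2^2}{t^2}\le\frac Ct\|f\|_1 .
$$
\qed

\section{The boundedness on Lebesgue and Hardy spaces}

\subsection{The boundedness on $L^p$ spaces}

\begin{cor}\label{corLp}
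$T$ is bounded on $L^p(\mu)$ for $1<p<\infty$.
\end{cor}
\emph{Proof:} Both $T$ and $T^t$ are of weak type $(1,1)$ and bounded on $L^2(\mu)$. By the Marcinkiewicz interpolation theorem, they are bounded on $L^p(\mu)$ for $1<p<2$. Duality gives the range $p>2$.
\qed

\subsection{The boundedness on the Hardy space}

We use the atomic space of \cite{T1,BD}.

\begin{defn}
An atomic block in a ball $B$ is a function $b=\sum_j\lambda_ja_j$ with $\int b\,d\mu=0$ and $|b|_{H^1}:=\sum_j|\lambda_j|<\infty$, where each $a_j$ is supported in a ball $B_j\subset B$ and
$$
\|a_j\|_\infty\le\big(\mu(\rho B_j)K_{B_j,B}\big)^{-1}.
$$
The space $\HH$ consists of the sums $f=\sum_ib_i$ of atomic blocks with $\sum_i|b_i|_{H^1}<\infty$. The norm of $f$ is the infimum of $\sum_i|b_i|_{H^1}$ over all such representations.
\end{defn}

Since $\|a_j\|_1\le1$, all these series converge in $L^1(\mu)$. In particular, $T$ is defined on $\HH$ by Theorem \ref{thmweak}.

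\begin{thm}\label{thmHardy}
$T$ is bounded from $\HH$ into $L^1(\mu)$.
\end{thm}
\emph{Proof:} Let $b=\sum_j\lambda_ja_j$ be an atomic block in $B$. The function $k(x)=K(x,x_B)\chi_{X\setminus B}(x)$ is bounded by (\ref{size}). Put
$$
v_j=Ta_j-k\int_Xa_j\,d\mu .
$$
Let $h\in L_0^\infty$ with $|h|\le1$, and apply Theorem \ref{thmRBMO} to $u=T^th$. Since $u_B=\int hk\,d\mu$, we obtain
\begin{align*}
\Big|\int_Xhv_j\,d\mu\Big|&=\Big|\int_Xa_j(u-u_B)\,d\mu\Big|\\
&\le\|a_j\|_\infty\Big(\int_{B_j}|u-u_{B_j}|\,d\mu+\mu(B_j)|u_{B_j}-u_B|\Big)\le C .
\end{align*}
Hence $\|v_j\|_1\le C$. By Theorem \ref{thmweak}, $\sum_j\lambda_jTa_j$ converges to $Tb$ in measure. Also $\sum_j\lambda_j\int a_j\,d\mu=0$. It follows that $Tb=\sum_j\lambda_jv_j$, and so $\|Tb\|_1\le C|b|_{H^1}$.

If $f=\sum_ib_i\in\HH$, then likewise $Tf=\sum_iTb_i$ in measure. Thus $\|Tf\|_1\le C\sum_i|b_i|_{H^1}$, and we take the infimum over all representations of $f$.
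\qed

This completes the proof of the Main Theorem.

\begin{rem}
The constants do not depend on any geometric doubling constant of $X$. The condition $\lambda(x,r)\approx\lambda(y,r)$ for $d(x,y)\le r$, which is assumed in \cite{BD}, was not used. Moreover, (\ref{smooth}) entered only through (\ref{tail}). For parts (ii)--(iv) of the Main Theorem it is enough that the integral in (\ref{tail}) be bounded, for $K$ and for its transpose, which is H\"ormander's condition.
\end{rem}

\end{document}
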